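\documentclass[11pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\free{\mathbb{F}}
\def\co{\colon\thinspace}

\title{\textbf{Trivalent graphs of graphs by counting cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  \noindent We give a short proof of the theorem of Louder and
  McReynolds on reduced trivalent models for graphs of graphs. Their
  simplification process stops because a union of overlapping sets is
  smaller than the sum of its parts. A second count gives a direct
  proof of the answer, due to them and to Kent, to a question of
  Culler and Shalen.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the model that Louder and McReynolds
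\cite{LM} built to study joins and intersections of subgroups of a
free group. Their main result, stated below as Theorem~\ref{main},
converts a graph of graphs into a reduced one whose underlying graph
is trivalent. We prove it by counting the cells attached at a single
vertex. In \cite{LM} the model is used to recover a theorem of Dicks
\cite{dicks} and to settle a question of Culler and Shalen. The answer
to that question, found independently by Kent \cite{kent}, is as
follows.

\begin{thm}[Kent, Louder--McReynolds]\label{CS}
  Let $H_1$ and $H_2$ be free groups of rank two. If an amalgam
  $H_1*_MH_2$ surjects onto the free group $\free_3$, then $M$ has rank
  at most one.
\end{thm}

\noindent The difficulty in Theorem~\ref{main} is to show that one cannot
go on splitting vertices forever. In \cite{LM} this is done with a
lexicographically ordered triple, consisting of the Euler
characteristic of the underlying graph, its largest valence, and the
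number of vertices of that valence. One checks that a splitting
creates no free edges, distinguishes whether or not the graph it
inserts is a tree, analyzes the valences when it is, and bounds the
triple from below using the corank of the fundamental group. Ivanov
\cite[Section~3]{ivanov} proves a version for pushouts of Stallings
graphs, with a similar dichotomy and a similar bound on rank. None of
these steps occurs here. We give each vertex a weight, and observe
that a suitable splitting replaces it by two lighter vertices and
alters no other weight. In Section~\ref{sec:int} we also prove
Theorem~\ref{CS}, by a count in a spanning tree that does not require
the trivalent model.

\subsection*{Acknowledgements} The definitions and moves below are those
of \cite{LM}, which develops a construction of Louder \cite{louder}.
The idea of splitting a vertex so that each side receives two
overlapping edge spaces is also from \cite[Lemma~2.2]{LM}. What is
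different is the weight, and with it the reason that such a splitting
makes progress. Adding exponentials of weights is a standard way to
encode the multiset ordering \cite{DM}. Lemma~\ref{euler} is a
relative of Kent's estimate for the Euler characteristic of a pushout
\cite[Section~3]{kent}. No result of these papers is assumed.

\section{Graphs of graphs}

\noindent A \emph{graph of graphs} $X$ consists of a finite
\emph{underlying graph} $\Gamma_U$, a nonempty finite graph $V$ for
each vertex $v$, a nonempty finite graph $E$ for each edge $e$, and a
combinatorial embedding $E\to V$ for each end of $e$ at $v$. All of
these graphs may be disconnected and may have loops or multiple
edges. We also write $X$ for the space formed by attaching the
cylinders $E\times[0,1]$ to the vertex spaces. Keeping only the
vertices of each $V$ and $E$ gives the \emph{horizontal subgraph}
$\Gamma_H\subset X$. Keeping only the midpoints of their edges gives
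the \emph{mid-graph} $\Gamma_M\subset X$.\smallskip

\noindent At a vertex $v$ of valence $m$, we write
$E_1,\dotsc,E_m\subset V$ for the images of the attaching maps. A loop
at $v$ contributes two terms to this list, and terms with different
indices are counted separately even when they are equal as subgraphs.
There are four reducing moves.

\begin{enumerate}
\item[({\bf M1})] \emph{Passing to components}: Regard each component
  of a vertex or edge space as a vertex or edge space of its own.
\item[({\bf M2})] \emph{Erasing a vertex}: Suppose that $v$ has valence
  one or two, carries no loop, and that its attaching maps are
  isomorphisms. Erase $v$, deleting its edge in the first case and
  merging its two edges in the second.
\item[({\bf M3})] \emph{Deleting an isolated edge}: Delete an edge of
  $V$ that lies in no $E_i$.
\item[({\bf M4})] \emph{Collapsing a free edge}: Delete an edge of $V$
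  that lies in exactly one $E_i$, together with the corresponding edge
  of that edge space.
\end{enumerate}

\noindent We call $X$ \emph{reduced} if none of these moves changes it.
(The collapse of a one-point vertex space of valence one, listed under
(M4) in \cite{LM}, is a case of (M2).) We need one further move.

\begin{enumerate}
\item[({\bf M5})] \emph{Splitting a vertex}: Suppose that
  $A=E_1\cup\dotsb\cup E_n$ and $B=E_{n+1}\cup\dotsb\cup E_m$ satisfy
  $A\cup B=V$ and $A\cap B\neq\emptyset$. Replace $v$ by vertices $a$
  and $b$ with spaces $A$ and $B$, joined by an edge with space
  $A\cap B$. Attach the first $n$ ends to $a$ and the others to $b$.
\end{enumerate}

\begin{lemma}\label{homotopy}
  The moves {\rm (M1)}, {\rm (M2)}, {\rm (M4)} and {\rm (M5)} preserve
  the homotopy type of the triple $(X,\Gamma_H,\Gamma_M)$.
\end{lemma}

\begin{proof}
  The move (M1) does not change the triple, and (M2) either merges two
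  cylinders or retracts a cylinder onto one end. The move (M4)
  retracts a square onto three of its sides, which can be done
  preserving the midline through the free side.

  For (M5), let $Y$ be the result of the same construction with $A$,
  $B$ and $A\cap B$ all replaced by $V$. A cell of $V$ outside
  $A\cap B$ is missing from exactly one of $A$ and $B$. Collapse its
  product with the new interval from that side, treating edges first
  and then vertices. This is a deformation retraction of triples from
  $Y$ onto the result of (M5).

  To compare $Y$ with $X$, write the new cylinder as $V\times[-1,0]$,
  with $b$ at $0$, and give the ends $E_i$, $i>n$, collars
  $E_i\times[0,2]$ attached at $0$. In these coordinates define
  $Y\to X$ by $(x,t)\mapsto(x,\max\{t,0\})$. Define $X\to Y$ by
  $x\mapsto(x,-1)$ on $V$ and $(x,t)\mapsto(x,\frac32t-1)$ on the
  collars. Extend both maps by the identity. Linear interpolation in
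  $t$ joins each composite to the identity. Since $x$ never moves, the
  maps and homotopies respect the horizontal subgraphs and the
  mid-graphs.
\end{proof}

\noindent Call a component of a graph of graphs \emph{degenerate} if it is
a point, or if its underlying graph is a single loop and both attaching
maps are isomorphisms. Its underlying graph is then a point or a
circle, with no branching at all.

\begin{thm}[Louder--McReynolds]\label{main}
  Let $X$ be a graph of graphs whose mid-graph has no tree
  component. Finitely many of the moves above turn $X$ into a reduced
  graph of graphs $X'$ in which every vertex of the underlying graph,
  outside degenerate components, has valence three. Moreover, there is
  a homotopy equivalence of triples
  $(X',\Gamma_H',\Gamma_M')\to(X,\Gamma_H,\Gamma_M)$.
\end{thm}

\noindent Degenerate components are left implicit in
\cite[Theorem~2.4]{LM}. They cannot be made trivalent, as the remark
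after Lemma~\ref{euler} shows.\smallskip

\noindent For a graph $E$, let $|E|$ be its number of cells, that is,
vertices plus edges. Define the \emph{weight} of a vertex and the
\emph{complexity} of $X$ to be the nonnegative integers
\[
  w(v)=|E_1|+\dotsb+|E_m|,\qquad c(X)=\sum_v\bigl(3^{w(v)}-1\bigr).
\]
The base $3$ ensures that $c$ drops when one vertex is replaced by two
lighter ones.

\begin{proof}[Proof of Theorem~\ref{main}]
  Among the graphs of graphs obtainable from $X$ by (M1), (M2), (M4)
  and (M5), choose $X'$ of least complexity. Lemma~\ref{homotopy}
  supplies the homotopy equivalence.

  The move (M1) shares the weight of a vertex among its components, so
  it does not increase $c$. We may therefore take the vertex and edge
  spaces of $X'$ to be connected. The move (M2) erases a vertex of
  positive weight, (M4) lowers a weight, and neither raises any weight,
  so neither applies to $X'$. Nor does (M3), since the midpoint of an
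  isolated edge would be a contractible component of
  $\Gamma_M'\simeq\Gamma_M$. Thus $X'$ is reduced.

  Let $v$ be a vertex of valence $m$ in a nondegenerate component of
  $X'$. Then
  \begin{equation}\label{twice}
    \text{every point of $V$ lies in at least two of $E_1,\dotsc,E_m$.}
  \end{equation}
  Indeed, either $V$ is a union of closed edges, none isolated or free,
  or $V$ is a point, in which case nondegeneracy excludes $m=0$ and
  (M2) excludes $m=1$. In particular $m\geq2$. If $m=2$, then
  $E_1=E_2=V$, so either (M2) applies or the component is
  degenerate. Hence $m\geq3$.

  Suppose that $m\geq4$. By (\ref{twice}), the $E_i$ still cover the
  connected graph $V$ after any one of them is discarded. Each $E_i$
  therefore meets at least two others. It follows that we can number
  them so that
  \begin{equation}\label{pairs}
    E_1\cap E_2\neq\emptyset\quad\text{and}\quad E_3\cap E_4\neq\emptyset.
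  \end{equation}
  To see this, start with any $E_1$ and $E_2$ that meet. If no two of
  the rest meet, then $E_3$ and $E_4$ each meet both $E_1$ and $E_2$,
  and we exchange the names of $E_2$ and $E_3$.

  Apply (M5) with $A=E_1\cup E_2$ and $B=E_3\cup\dotsb\cup E_m$. These
  subgraphs cover $V$, and they meet because $V$ is connected. By
  (\ref{pairs}) neither is a disjoint union, so
  \[
    |A\cap B|\leq|A|<|E_1|+|E_2|,\qquad
    |A\cap B|\leq|B|<|E_3|+\dotsb+|E_m|.
  \]
  Consequently both
  \[
    w(a)=|E_1|+|E_2|+|A\cap B|\quad\text{and}\quad
    w(b)=|A\cap B|+|E_3|+\dotsb+|E_m|
  \]
  are less than $w(v)$. No other weight changes, so $c$ drops,
  contrary to the choice of $X'$. Hence $m=3$.
\end{proof}

\section{Intersections of subgroups}\label{sec:int}

\noindent Theorem~\ref{CS} needs only a comparison of the horizontal
subgraph with the underlying graph, and this comparison can be made
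without any moves.

\begin{lemma}\label{euler}
  Let $X$ be a graph of graphs with connected vertex spaces, and
  suppose that every vertex of $\Gamma_M$ has valence at least two.
  Then $\chi(\Gamma_H)\leq\chi(\Gamma_U)$. The inequality is strict if
  some vertex space has an edge, other than a loop, whose midpoint has
  valence at least three in $\Gamma_M$.
\end{lemma}

\begin{proof}
  For a cell $\sigma$ of a vertex space $V$, let $d(\sigma)$ be the
  number of $E_i$ containing it. For a vertex this is its valence in
  $\Gamma_H$, and for an edge it is the valence of its midpoint in
  $\Gamma_M$. Choose a spanning tree $T$ of $V$. Each $E_i\cap T$ is a
  nonempty forest, so
  \[
    m-2\leq\sum_{i=1}^m\chi(E_i\cap T)-2\chi(T)
    =\sum_{p}\bigl(d(p)-2\bigr)-\sum_{f}\bigl(d(f)-2\bigr),
  \]
  where $p$ and $f$ run over the vertices and edges of $T$. Summing
  over the vertex spaces gives
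  \[
    -2\chi(\Gamma_U)\leq-2\chi(\Gamma_H)-\sum_f\bigl(d(f)-2\bigr),
  \]
  where $f$ now runs over the edges of all the chosen trees. Every term
  of the last sum is nonnegative. For the strict inequality, choose a
  spanning tree through the given edge.
\end{proof}

\begin{rem}
  By Lemma~\ref{euler}, every component of a reduced trivalent graph of
  graphs has $\chi(\Gamma_H)<0$. In a degenerate component, $\Gamma_H$
  is a point or a disjoint union of circles. A degenerate component is
  therefore never homotopy equivalent, as a triple, to a reduced
  trivalent one.
\end{rem}

\noindent We apply the lemma to the space used in \cite{LM}, which is
built from the immersions of Stallings \cite{stallings}.

\begin{proof}[Proof of Theorem~\ref{CS}]
  Suppose that $M$ contains a free subgroup $H_0$ of rank two. The
  images of $H_1$ and $H_2$ generate $\free_3$, so one of them is
  noncyclic. Since subgroups of free groups are free and $\free_2$ is
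  Hopfian, that factor embeds. Then $H_0$ embeds, so the other factor
  has noncyclic image and embeds too. We may thus regard all three
  groups as subgroups of $\free_3$, with $H_0\leq H_1\cap H_2$.

  Let $R$ be the rose with three petals, and let $\Gamma_i$ be the core
  of the cover of $R$ corresponding to $H_i$, that is, the union of its
  immersed circles. Each $\Gamma_i$ is a finite connected graph of
  Euler characteristic $-1$ with all valences at least two. The
  covering maps restrict to immersions $\Gamma_0\to\Gamma_i\to R$, for
  $i=1,2$, with the same composite. After conjugating the three
  subgroups simultaneously, we may assume that $\Gamma_0$ contains the
  base point of its cover, and then so do $\Gamma_1$ and $\Gamma_2$.
  The double mapping cylinder
  \[
    X=\Gamma_1\cup(\Gamma_0\times[0,1])\cup\Gamma_2
  \]
  has a natural map to $R$, which is onto on fundamental groups because
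  $H_1$ and $H_2$ generate $\free_3$.

  This map makes $X$ a graph of graphs over $R$. The vertex space is
  the preimage of the vertex of $R$. The edge spaces are the preimages
  of the midpoints of the petals. The attaching maps are injective
  because each $\Gamma_i\to R$ is an immersion. We have
  $\Gamma_H=\Gamma_1\sqcup\Gamma_2$ and
  $\Gamma_M=\Gamma_0\times\{\frac12\}$.

  Now apply (M1). The map $X\to R$ factors through the connected graph
  $\Gamma_U$, which therefore has rank at least three. Thus
  $\chi(\Gamma_U)\leq-2=\chi(\Gamma_H)$. On the other hand, $\Gamma_M$
  has a vertex of valence at least three, and no edge of a vertex space
  is a loop, since each joins $\Gamma_1$ to $\Gamma_2$.
  Lemma~\ref{euler} gives $\chi(\Gamma_H)<\chi(\Gamma_U)$, a
  contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DM} N. Dershowitz and Z. Manna, \emph{Proving termination with
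    multiset orderings}, Comm. ACM \textbf{22} (1979), 465--476.

\bibitem{dicks} W. Dicks, \emph{Equivalence of the strengthened Hanna
    Neumann conjecture and the amalgamated graph conjecture},
  Invent. Math. \textbf{117} (1994), 373--389.

\bibitem{ivanov} S. V. Ivanov, \emph{On joins and intersections of
    subgroups in free groups}, J. Comb. Algebra \textbf{2} (2018),
  1--18. arXiv:1607.04890.

\bibitem{kent} R. P. Kent IV, \emph{Intersections and joins of free
    groups}, Algebr. Geom. Topol. \textbf{9} (2009), 305--325.
  arXiv:0802.0033.

\bibitem{louder} L. Louder, \emph{Scott complexity and adjoining roots
    to finitely generated groups}, Groups Geom. Dyn. \textbf{7} (2013),
  451--474. Earlier version: arXiv:math/0612222.

\bibitem{LM} L. Louder and D. B. McReynolds, \emph{Graphs of subgroups
    of free groups}, Algebr. Geom. Topol. \textbf{9} (2009), 327--335.
  arXiv:0901.3774.

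\bibitem{stallings} J. R. Stallings, \emph{Topology of finite graphs},
  Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
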